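\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aa}{\mathbf{A}^1}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_{\ell}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
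\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the semicircle law for the Kloosterman and Birch graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forey, Fres\'an, Kowalski and Wigderson found two families of dense
$K_{2,3}$-free graphs whose spectra obey the semicircle law. We prove
their theorem, including its rate of convergence, without quoting
Weil's bound, Deligne's Riemann hypothesis or Katz's monodromy
theorems. We use the basic formalism of $\ell$-adic cohomology, and
all cancellation comes from two facts: Gauss sums have modulus
$\sqrt q$, and even powers of real numbers are non-negative.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a large random graph, suitably scaled, follow
Wigner's semicircle law. The classical explicit pseudorandom graphs
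imitate random graphs in having small non-trivial eigenvalues, but
their spectra tend to be concentrated on a handful of values. Forey,
Fres\'an, Kowalski and Wigderson~\cite{FFKW} showed that two very
simple graphs on the plane over a finite field do follow the
semicircle law. Yet these graphs contain no $K_{2,3}$, and their
density is within a constant factor of the largest that this allows.

The graphs take one line to define, but the known proofs of their
spectral properties rest on the Riemann hypothesis over finite fields
and on the determination of two monodromy groups. We give a proof that
takes neither as an input and treats both graphs together. The result
is \cite[Th.\,1.1]{FFKW}, here with an explicit constant.

\begin{theorem}\label{th-main}
Let $k$ be a field of characteristic $p$ with $q$ elements. Let
$\Sigma$ be one of the sets
\[
 K(k)=\{(x,x^{-1})\mid x\in k^{\times}\},\qquad
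 B(k)=\{(x,x^3)\mid x\in k\},
\]
and assume $p\geq 7$ in the second case. Let $\Gamma$ be the
$|\Sigma|$-regular graph on $k\times k$ in which $w$ and $w'$ are
adjacent when $w+w'\in\Sigma$.
\begin{enumerate}
\item The graph $\Gamma$ contains no copy of $K_{2,3}$.
\item Every non-trivial eigenvalue $\lambda$ of $\Gamma$ satisfies
$|\lambda|\leq 2\sqrt q$.
\item Let $\musc=\frac1\pi\sqrt{1-x^2/4}\,dx$ be the semicircle
distribution on $[-2,2]$. Then
\[
 W_1\Bigl(\frac{1}{q^2-1}\sum_{\lambda\text{ non-trivial}}
 \delta_{\lambda/\sqrt{|\Sigma|}},\ \musc\Bigr)\leq 12\,q^{-1/3}.
\]
In particular, for any interval $I\subset[-2,2]$, the proportion of
eigenvalues with $\lambda/\sqrt{|\Sigma|}\in I$ tends to $\musc(I)$ as
$q\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some comments on the statement and the proof are in order.
\begin{enumerate}
\item A loop contributes $1$ to the adjacency matrix. The non-trivial
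eigenvalues are the $q^2-1$ eigenvalues, with multiplicity, on the
functions of mean zero. For $q\geq7$, part~(2) shows that they are
exactly the eigenvalues different from the degree.
\item The Wasserstein distance $W_1(\mu,\nu)$ is the supremum of
$|\int f\,d\mu-\int f\,d\nu|$ over $1$-Lipschitz functions $f$
on~$\Rr$.
\item The proof is not elementary, since it uses $\ell$-adic sheaves.
The facts about them that we quote are listed at the start of
Section~\ref{sec-rh}. They date from the 1960s, they underlie the
proof in~\cite{FFKW} as well, and none of them bounds the size of a
Frobenius eigenvalue.
\end{enumerate}
\end{remark}

Section~\ref{sec-discussion} compares our argument with earlier ones
and records where its ideas come from. Section~\ref{sec-proof} reduces
Theorem~\ref{th-main} to one estimate for exponential sums.
Section~\ref{sec-rh} proves the case of the Riemann hypothesis that we
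need, and Section~\ref{sec-forms} deduces the estimate.

\section{Discussion and historical background}\label{sec-discussion}

\subsection{What is simplified?}
The eigenvalues of $\Gamma$ are Kloosterman sums or Birch sums, up to
sign. Having observed this, the proof in \cite[\S3]{FFKW} quotes three
kinds of results. We replace each by a short direct argument.

\begin{enumerate}
\item \emph{The Riemann hypothesis}, in the forms due to
Weil~\cite{Weil} and Deligne~\cite{WeilII}. To bound a sum
$\sum_x t(x)$, we place it in the family
\begin{equation}\label{eq-family}
 \sum_{x\in k}t(sx)\,\psi\bigl((1-s)x^d\bigr),\qquad s\in k,
\end{equation}
where $\psi$ is an additive character and $d$ is large. At $s=1$ this
is the sum we want, and at $s=0$ it is $t(0)$ times a Gauss sum. A
positivity argument carries the bound from $s=0$ to $s=1$. The whole
step takes about a page, and it serves both for the individual
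eigenvalues and for their distribution.

\item \emph{Katz's two monodromy theorems}, \cite[Th.\,11.1]{GKM} for
Kloosterman sums and \cite[Th.\,19]{KatzDuke} for Birch sums. We
compute no monodromy group, global or local. We only show that the
monodromy preserves no finite subset of the projective line. The one
piece of information on ramification that we need is read off from the
first moment of the sums.

\item \emph{The quantitative equidistribution theorem} of Kowalski and
Untrau \cite[Th.\,4.4]{KU}, which uses a smoothing inequality on
compact Lie groups. We average over a short interval and apply
Parseval's identity.
\end{enumerate}

A second proof, through Larsen's alternative, is given
in~\cite[\S4]{FFKW}. It still assumes Deligne's equidistribution
theorem. It covers only $K(k)$, only along the extensions of a fixed
field, and gives no rate.

\subsection{History}
The semicircle law for Kloosterman sums is due to Katz~\cite{GKM}. For
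cubic sums it was conjectured by Birch and proved by
Livn\'e~\cite{Livne} and Katz~\cite{KatzDuke}. Our
Theorem~\ref{th-sums} is therefore known (compare
\cite[Ex.\,13.6]{GKM}), and we follow Katz in proving it through the
cohomology of symmetric powers. The following ideas are also borrowed.

\begin{enumerate}
\item The positivity argument is Rankin's method, in the form given by
Deligne \cite[\S3]{WeilI}. Katz~\cite{KatzNote} observed that it
transports a bound from a single fibre of a family, and so reduced the
Riemann hypothesis for curves and hypersurfaces to a few examples.
Lemma~\ref{lm-rankin} is his observation, with a singular fibre
allowed as the target.

\item The reduction to the affine line and the twist by a polynomial
of large degree appear in Katz's proof~\cite{KatzFour} of Deligne's
theorem, which goes on to compute a large monodromy group. Contracting
a sheaf by homotheties is another device of Katz's, used by him in
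monodromy computations. Combining these in the single
family~\eqref{eq-family} lets us dispense with that group.

Zhang~\cite{Zhang} has very recently given an account of a short proof
of Deligne's theorem, which he traces to a suggestion of Alp\"oge. It
also works within the $\ell$-adic formalism, and uses the perverse
weak Lefschetz theorem. We do not use that proof and have not compared
it with ours in detail. We claim no priority for the fact that
Deligne's theorem has a short proof.

\item Excluding finite monodromy by non-integrality, or by the absence
of tame covers of the affine line, is standard; see
\cite[\S4]{FFKW} and~\cite{KatzDuke}.

\item Propositions~\ref{pr-sidon} and~\ref{pr-spectrum} are
in~\cite[\S3]{FFKW}, and we reprove them. Lemma~\ref{lm-smooth} is a
one-dimensional case of the smoothing inequalities used in~\cite{KU}.
Rahimi~\cite{Rahimi} obtains explicit constants, and all the distances
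$W_s$, for Kloosterman sums, starting from Katz's estimate.
\end{enumerate}

\section{Proof of Theorem~\ref{th-main}}\label{sec-proof}

Put $X=\Gm$ and $g(x)=x^{-1}$ in the Kloosterman case, and $X=\Aa$ and
$g(x)=x^3$ in the Birch case. Then $\Sigma=\{(x,g(x))\mid x\in X(k)\}$,
and $\Sigma=-\Sigma$. If $x+y=u$ and $xy=v$, we have
\begin{equation}\label{eq-uv}
 g(x)+g(y)=u/v\qquad\text{or}\qquad g(x)+g(y)=u^3-3uv,
\end{equation}
respectively.

\begin{proposition}\label{pr-sidon}
Two distinct vertices of $\Gamma$ have at most two common neighbours.
\end{proposition}

\begin{proof}
Let $z$ be a common neighbour of $w\neq w'$. Write $w+z=(x,g(x))$ and
$-w'-z=(y,g(y))$, so that $w-w'=(u,g(x)+g(y))$ with $u=x+y$. If $u=0$,
then \eqref{eq-uv} gives $w=w'$. Hence $u\neq0$, and by \eqref{eq-uv}
the difference $w-w'$ determines both $u$ and $v=xy$. So $x$, which
determines $z$, is one of the roots of $T^2-uT+v$.
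\end{proof}

Fix a non-trivial additive character $\psi$ of $k$. Let $k_m$ be the
extension of $k$ of degree $m$, and let $\psi_m=\psi\circ\Tr_{k_m/k}$.
For $a,b\in k_m$ define
\[
 S(a,b;k_m)=\sum_{x\in X(k_m)}\psi_m(ax+bg(x)),
\]
and write $S(a,b)$ when $m=1$. Since $g$ is odd, these sums are real
and $S(-a,-b)=S(a,b)$.

\begin{proposition}\label{pr-spectrum}
If $p=2$, the non-trivial eigenvalues of $\Gamma$ are the numbers
$S(a,b)$ with $(a,b)\neq(0,0)$. If $p$ is odd, they are $S(a,b)$ and
$-S(a,b)$, taken once for each pair $\{(a,b),(-a,-b)\}$ of non-zero
vectors.
\end{proposition}

\begin{proof}
The adjacency operator sends the character $\chi(x,y)=\psi(ax+by)$ to
$S(a,b)\bar\chi$. If $p=2$, then $\bar\chi=\chi$. If $p$ is odd and
$\chi\neq1$, then $\bar\chi\neq\chi$, and $\chi\pm\bar\chi$ is an
eigenvector with eigenvalue $\pm S(a,b)$.
\end{proof}

Let $U_n$ be the polynomial with
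$U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$. It satisfies
$U_n(-x)=(-1)^nU_n(x)$, and $|U_n|\leq n+1$ on $[-2,2]$. In the
variable $\theta\in[0,\pi]$, the measure $\musc$ is
$\frac2\pi\sin^2\theta\,d\theta$, so $\int U_n\,d\musc=0$ for $n\geq1$.
The next statement is proved in Sections~\ref{sec-rh}
and~\ref{sec-forms}.

\begin{theorem}\label{th-sums}
Let $b\in k^\times$. Then $|S(a,b)|\leq2\sqrt q$ for all $a\in X(k)$,
and
\[
 \Bigl|\sum_{a\in X(k)}U_n\Bigl(\frac{S(a,b)}{\sqrt q}\Bigr)\Bigr|
 \leq 2(n+1)\sqrt q\qquad\text{for all } n\geq1.
\]
\end{theorem}

\begin{lemma}\label{lm-smooth}
Let $\eps>0$, and let $\mu$ be a probability measure on $[-2,2]$ with
$|\int U_n\,d\mu|\leq(n+1)\eps$ for all $n\geq1$. Then
$W_1(\mu,\musc)\leq5\eps^{2/3}$.
\end{lemma}

\begin{proof}
View $\sigma=\mu-\musc$ as a measure in $\theta\in[0,\pi]$, where
$x=2\cos\theta$. It has total mass zero, and
$2\cos n\theta=U_n(x)-U_{n-2}(x)$ with $U_{-1}=0$. Hence
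$|\int2\cos n\theta\,d\sigma|\leq2n\eps$ for $n\geq1$.

Let $f$ be $1$-Lipschitz, and expand
$h(\theta)=f(2\cos\theta)=c_0+\sum_{n\geq1}2c_n\cos n\theta$. Since
$|h'(\theta)|\leq2|\sin\theta|$ almost everywhere, Parseval's identity
gives $\sum n^2|c_n|^2\leq1$. Replacing $h(\theta)$ by its average over
$[\theta-\delta,\theta+\delta]$ changes it by at most $\delta$, and
multiplies $c_n$ by $\sin(n\delta)/(n\delta)$. By the Cauchy--Schwarz
inequality and comparison with an integral,
\[
 \Bigl|\int h\,d\sigma\Bigr|
 \leq2\delta+2\eps\sum_{n\geq1}n|c_n|\min\Bigl(1,\frac1{n\delta}\Bigr)
 \leq2\delta+2\eps\sqrt{2/\delta}.
\]
Take $\delta=\eps^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Part (1) follows from Proposition~\ref{pr-sidon}. At most $2(q-1)$
pairs $(a,b)\neq(0,0)$ are not covered by Theorem~\ref{th-sums}, and
for these $S(a,b)$ is $-1$ or $0$. So Proposition~\ref{pr-spectrum}
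gives (2).

Let $\mu$ be the empirical measure of the numbers $\lambda/\sqrt q$,
for $\lambda$ non-trivial. By Proposition~\ref{pr-spectrum}, the
integral $\int U_n\,d\mu$ vanishes if $p$ and $n$ are both odd, and is
otherwise the average of $U_n(S(a,b)/\sqrt q)$ over $(a,b)\neq(0,0)$.
Summing Theorem~\ref{th-sums} over $b$, we get for $n\geq 1$
\[
 \Bigl|\int U_n\,d\mu\Bigr|\leq(n+1)\frac{(q-1)(2\sqrt q+2)}{q^2-1}
 \leq\frac{3(n+1)}{\sqrt q}.
\]
Lemma~\ref{lm-smooth} now gives
$W_1(\mu,\musc)\leq5\cdot3^{2/3}q^{-1/3}\leq\frac{21}2q^{-1/3}$.
Normalizing by $\sqrt{|\Sigma|}$ instead of $\sqrt q$ moves each point
by at most $2(\sqrt{q/(q-1)}-1)\leq1/(q-1)\leq\frac32q^{-1/3}$. This
proves the bound in (3). The last assertion follows because
convergence in $W_1$ implies weak convergence, $\musc$ has no atoms,
and the trivial eigenvalue has weight $q^{-2}$.
\end{proof}

\section{Positivity, deformation and the Riemann hypothesis}\label{sec-rh}

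Fix a prime $\ell\neq p$ and identify $\Ql$ with $\Cc$. A \emph{sheaf}
is a constructible $\Ql$-sheaf on a variety over $k$. Cohomology is
taken over $\bar k$, and $\Fr$ is the geometric Frobenius. For a point
$y$ over $k_m$, we write $t_{\cH}(y;k_m)$ for the trace of the
Frobenius $\Fr_y$ of $k_m$ on the stalk $\cH_y$. We call $\cH$
\emph{real} if all these traces are real. A regular function $f$
defines the Artin--Schreier sheaf $\cL_f$, which is lisse of rank one
with traces $\psi_m(f(y))$. The sheaf $\cC_f=\cL_f\oplus\cL_{-f}$ is
real.

Let $Y$ be $\Aa$ or $\Gm$. Lisse sheaves on $Y$ are continuous
representations of $\pi_1(Y)$, and the Frobenius elements are dense in
this group by Chebotarev's theorem \cite[Ch.\,9]{Rosen}. We use the
following standard facts about a sheaf $\cH$ on $Y$; see \cite{SGA},
\cite[Ch.\,V--VI]{Milne} and \cite[Ch.\,1--2]{GKM}.

\medskip
\noindent\textbf{(F1) Trace formula.}
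The spaces $H^i_c(Y,\cH)$ are finite-dimensional, and
\[
 \sum_{y\in Y(k_m)}t_{\cH}(y;k_m)
 =\sum_{i=0}^2(-1)^i\Tr\bigl(\Fr^m\mid H^i_c(Y,\cH)\bigr).
\]
Direct image by a finite \'etale map preserves lisse sheaves and
cohomology, and sums the traces over the rational points of each
fibre.

\medskip
\noindent\textbf{(F2) Degrees $0$ and $2$.}
Each stalk of $\cH$ has a specialization map to the generic stalk.
This map is bijective exactly at the points where $\cH$ is lisse,
which are all but finitely many. The space $H^0_c(Y,\cH)$ is the
direct sum of the kernels of these maps. If $\cH$ is lisse on an open
set $Y'$ and $y\in Y'(k)$, then $H^2_c(Y,\cH)$ is the space of
$\pi_1(Y'_{\bar k})$-coinvariants of $\cH_y$, with $\Fr$ acting as
$q\Fr_y$.

\medskip
\noindent\textbf{(F3) Families.}
Let $\cK$ be lisse on $Y\times Y$, and let $\rho$ be the second
projection. The sheaf $\cG=R^1\rho_!\cK$ has stalks
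$\cG_s=H^1_c(Y,\cK_s)$, where $\cK_s$ is the restriction of $\cK$ to
$Y\times\{s\}$, and it satisfies $H^0_c(Y,\cG)=0$.

The first assertion is base change. For the second, $R^0\rho_!\cK=0$,
so the Leray spectral sequence gives
$H^0_c(Y,\cG)=H^1_c(Y\times Y,\cK)$. This vanishes by Poincar\'e
duality and Artin's vanishing theorem, since $Y\times Y$ is a smooth
affine surface. It follows by (F2) that $\cG$ is lisse on any
non-empty open set where its stalks have constant dimension.

\medskip
\noindent\textbf{(F4) Euler characteristics.}
A lisse sheaf $\cH$ on $Y_{\bar k}$ has $\rk\cH$ non-negative
\emph{slopes} at each point of $\Pp^1\setminus Y$. If $\Sw(\cH)$
denotes the sum of all of them, the Grothendieck--Ogg--Shafarevich
formula states that
\[
 \chi_c(\cH):=\dim H^2_c(Y,\cH)-\dim H^1_c(Y,\cH)
 =\chi_c(Y)\rk\cH-\Sw(\cH),
\]
where $\chi_c(\Aa)=1$ and $\chi_c(\Gm)=0$. Constant sheaves have
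slopes $0$. Slopes are unchanged by duality and by scaling the
variable, and the slopes of an extension are those of its two pieces.
At each point, the slopes of a tensor product are at most the largest
slope of the factors. Finally, suppose that $f$ has a pole of order
$d$ at a point, where $d$ is prime to $p$ and exceeds the slopes of
$\cH$ there. Then all slopes of $\cH\otimes\cL_f$ at that point equal
$d$, and hence $H^2_c(Y,\cH\otimes\cL_f)=0$.

\medskip
We also use the elementary fact that if
$\gamma_1^m+\dots+\gamma_r^m=O(R^m)$ as $m\to\infty$, then
$|\gamma_i|\leq R$ for all $i$. (Consider the poles of
$\sum_i(1-\gamma_iT)^{-1}$.)

\begin{lemma}\label{lm-rankin}
Let $\cG$ be a real sheaf on $\Aa$ which is lisse at $0$ and satisfies
$H^0_c(\Aa,\cG)=0$. If the eigenvalues of Frobenius on $\cG_0$ have
modulus at most $R>0$, then so do those on $\cG_1$.
\end{lemma}

\begin{proof}
Let $r$ be a positive even integer. By (F2), the specialization maps
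of $\cG$ are injective. So are those of $\cG^{\otimes r}$, and
therefore $H^0_c(\Aa,\cG^{\otimes r})=0$. By (F1),
\[
 \exp\Bigl(\sum_{m\geq1}\frac{T^m}m\sum_{s\in k_m}t_{\cG}(s;k_m)^r\Bigr)
 =\frac{\det(1-T\Fr\mid H^1_c(\Aa,\cG^{\otimes r}))}
       {\det(1-T\Fr\mid H^2_c(\Aa,\cG^{\otimes r}))}.
\]
By (F2) with $y=0$, the eigenvalues on $H^2_c$ have modulus at most
$qR^r$. Hence this power series converges for $|T|<(qR^r)^{-1}$.

Every term $t_{\cG}(s;k_m)^r$ is non-negative. Keeping only the terms
with $s=1$ thus gives a series with smaller non-negative coefficients,
which converges in the same disc. That series is
$\det(1-T\Fr_1\mid\cG_1^{\otimes r})^{-1}$, and it has a pole at
$\alpha^{-r}$ for each eigenvalue $\alpha$ on $\cG_1$. So
$|\alpha|^r\leq qR^r$. Let $r\to\infty$.
\end{proof}

\begin{proposition}\label{pr-rh}
Let $\cH$ be a real lisse sheaf on $Y$ with $H^2_c(Y,\cH)=0$. Suppose
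that $|t_{\cH}(y;k_m)|\leq CR^m$ for all $m$ and all $y\in Y(k_m)$,
where $C,R>0$. Then the eigenvalues of Frobenius on $H^1_c(Y,\cH)$
have modulus at most $R\sqrt q$.
\end{proposition}

\begin{proof}
The map $x\mapsto x^p+x^{-1}$ from $\Gm$ to $\Aa$ is finite, and it is
\'etale because its derivative is $-x^{-2}$. By (F1), taking the
direct image preserves the cohomology and the hypotheses, with $C$
replaced by $(p+1)C$. So we may assume that $Y=\Aa$.

Choose an integer $d\geq2$ which is prime to $p$ and exceeds the
slopes of $\cH$. On the plane with coordinates $(x,s)$, consider the
real lisse sheaf
\[
 \cK=\cH(sx)\otimes\cC_{(1-s)x^d},
\]
where $\cH(sx)$ is the pullback of $\cH$ by $(x,s)\mapsto sx$. Let
$\cG=R^1\rho_!\cK$ as in (F3). We check that Lemma~\ref{lm-rankin}
applies to $\cG$.

For $s\neq1$, including $s=0$, all slopes of $\cK_s$ equal $d$. By
(F4), $H^2_c(\Aa,\cK_s)=0$ and $\dim\cG_s=2(d-1)\rk\cH$. So $\cG$ is
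lisse at $0$ by (F3), and $H^0_c(\Aa,\cG)=0$. For $s=1$ we have
$\cK_1=\cH\oplus\cH$, whose $H^2_c$ vanishes by hypothesis. Hence (F1)
gives $t_{\cG}(s;k_m)=-\sum_{x\in k_m}t_{\cK}((x,s);k_m)$ for every
$s$, and $\cG$ is real.

At $s=0$ this formula reads
\[
 t_{\cG}(0;k_m)=-t_{\cH}(0;k_m)\cdot
 2\operatorname{Re}\sum_{x\in k_m}\psi_m(x^d).
\]
The sum over $x$ is a sum of at most $d-1$ Gauss sums, each of modulus
$q^{m/2}$. Thus $t_{\cG}(0;k_m)=O((R\sqrt q)^m)$, and the eigenvalues
on $\cG_0$ have modulus at most $R\sqrt q$. By Lemma~\ref{lm-rankin},
the same holds on $\cG_1=H^1_c(\Aa,\cH)^{\oplus2}$.
\end{proof}

\section{Binary forms and equidistribution}\label{sec-forms}

We return to the curve $X$ and the function $g$, and fix
$b\in k^\times$. Apply (F3) to the sheaf $\cL_{ax+bg(x)}$ on
$X\times X$, with $a$ as the parameter, and call the resulting sheaf
$\cF$.

\begin{lemma}\label{lm-sheaf}
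The sheaf $\cF$ is lisse of rank two on $X$, and $\chi_c(\cF)=-1$. For
$a\in X(k_m)$, the eigenvalues $\alpha,\beta$ of $\Fr_a$ satisfy
\[
 \alpha+\beta=-S(a,b;k_m),\qquad\alpha\beta=q^m,\qquad
 |\alpha|=|\beta|=q^{m/2}.
\]
\end{lemma}

\begin{proof}
For each $a$, the function $f(x)=ax+bg(x)$ has two simple poles in the
Kloosterman case, and one triple pole in the Birch case. By (F4),
$H^2_c(X,\cL_f)=0$ and $\dim\cF_a=2$. So $\cF$ is lisse by (F3), and
the formula for $\alpha+\beta$ is (F1).

For the other two formulas we may replace $k$ by $k_m$ and assume
$m=1$. Since $\alpha^2+\beta^2=-S(a,b;k_2)$, we have
\[
 2\alpha\beta=\sum_{x,y\in X(k)}\psi(f(x)+f(y))
 +\sum_{x\in X(k_2)}\psi(f(x)+f(x^q)).
\]
Each polynomial $T^2-uT+v\in k[T]$ with roots in $X$ accounts for
exactly two terms on the right, whether its roots are distinct and
rational, equal, or conjugate. By \eqref{eq-uv}, $\alpha\beta$ is
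therefore
\[
 \sum_{v\in k^\times}\sum_{u\in k}\psi\bigl(u(a+b/v)\bigr)
 \qquad\text{or}\qquad
 \sum_{u\in k}\psi(au+bu^3)\sum_{v\in k}\psi(-3buv).
\]
Both equal $q$ by orthogonality. Proposition~\ref{pr-rh}, applied to
$\cC_f$ with $R=1$, gives $|\alpha|,|\beta|\leq\sqrt q$. Since
$\alpha\beta=q$, both are equalities.

Finally, orthogonality shows that $\sum_{a\in X(k_m)}t_{\cF}(a;k_m)$
is $-1$ in the Kloosterman case and $-q^m$ in the Birch case. The
sequences $(\gamma^m)_{m\geq1}$, for distinct $\gamma\neq0$, are
linearly independent. So (F1) shows that $H^1_c(X,\cF)$ has exactly
one more eigenvalue than $H^2_c(X,\cF)$.
\end{proof}

The next lemma is the only place where we need $p\geq7$, rather than
$p\neq3$, in the Birch case.

\begin{lemma}\label{lm-forms}
For every $n\geq1$, we have $H^2_c(X,\Sym^n\cF)=0$.
\end{lemma}

\begin{proof}
Let $V$ be the representation of $\pi_1(X)$ given by $\cF$, and let
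$G=\pi_1(X_{\bar k})$. We first show that
\begin{equation}\label{eq-nofix}
 G\text{ has no fixed point on the projective line }\Pp(V).
\end{equation}
Since $\alpha\beta=q^m$ at every point, Chebotarev's theorem shows
that $\det V$ is trivial on $G$. A fixed point would thus make $\cF$
an extension, over $\bar k$, of a rank one sheaf by its dual. These
two sheaves have the same Euler characteristic by (F4), so
$\chi_c(\cF)$ would be even. But it is $-1$.

Now suppose that $H^2_c(X,\Sym^n\cF)\neq0$. By (F2), there is a
non-zero $G$-invariant binary form of degree $n$ on $V$. The abelian
group $\pi_1(X)/G$ acts on the space of such forms, so we may choose
one that is a common eigenvector. Its zeros form a non-empty finite
set $Z\subset\Pp(V)$ which is stable under $\pi_1(X)$. The action on
$Z$ has closed kernel of finite index, so it is continuous.

\emph{The Kloosterman case.} Let $a\in X(k_m)$, and let $\zeta$ be a
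primitive $p$-th root of unity. The sum $S(a,b;k_m)$ consists of
$q^m-1$ powers of $\zeta$, so it is congruent to $-1$ modulo the prime
$1-\zeta$ of $\Zz[\zeta]$, which divides $q$. Hence
\[
 2+\alpha/\beta+\beta/\alpha=S(a,b;k_m)^2/q^m
\]
is not an algebraic integer, and $\alpha/\beta$ is not a root of
unity. In a suitable coordinate $\Fr_a$ acts on $\Pp(V)$ by
$z\mapsto(\alpha/\beta)z$, so its only finite orbits are fixed points.
Thus every Frobenius element fixes $Z$ pointwise. By Chebotarev's
theorem so does $\pi_1(X)$, contradicting \eqref{eq-nofix}.

\emph{The Birch case.} Let $Q$ be the group of permutations of $Z$
induced by $G$. By \eqref{eq-nofix}, either $|Z|=|Q|=2$, or
$|Z|\geq3$ and $Q$ is a non-cyclic finite subgroup of
$\mathrm{PGL}_2(\Cc)$. Such a subgroup is dihedral, $A_4$, $S_4$ or
$A_5$. In every case, $Q$ has a quotient of order $N>1$ dividing
$120$. This gives a connected Galois \'etale cover of $\Aa_{\bar k}$
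of degree $N$, which is tame because $p\geq7$. If it has $e\geq 1$
points above $\infty$, the Riemann--Hurwitz formula gives
$-2\leq-2N+(N-e)$. This forces $N=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sums}]
The bound $|S(a,b)|\leq2\sqrt q$ follows from Lemma~\ref{lm-sheaf}.
Let $n\geq1$ and $\cH=\Sym^n\cF$. By the same lemma, the eigenvalues
at $a\in X(k_m)$ have the form $q^{m/2}e^{\pm i\theta}$, so
\[
 t_{\cH}(a;k_m)=q^{mn/2}\,U_n\bigl(-S(a,b;k_m)/q^{m/2}\bigr).
\]
This is real and at most $(n+1)q^{mn/2}$ in modulus. By
Lemma~\ref{lm-forms} and Proposition~\ref{pr-rh}, the eigenvalues on
$H^1_c(X,\cH)$ have modulus at most $q^{(n+1)/2}$.

It remains to count them. From $\chi_c(\cF)=-1$ and (F4) we get
$\Sw(\cF)=2\chi_c(X)+1$. At each point of $\Pp^1\setminus X$, the
$n+1$ slopes of $\cH\subset\cF^{\otimes n}$ are at most the largest
slope of $\cF$. Hence $\Sw(\cH)\leq(n+1)\Sw(\cF)$, and
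\[
 \dim H^1_c(X,\cH)=\Sw(\cH)-(n+1)\chi_c(X)
 \leq(n+1)(\chi_c(X)+1)\leq2(n+1).
\]
The trace formula now gives
$|\sum_{a\in X(k)}t_{\cH}(a;k)|\leq2(n+1)q^{(n+1)/2}$. Dividing by
$q^{n/2}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{WeilI} P. Deligne, \emph{La conjecture de Weil. I},
Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{SGA} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)},
Lecture Notes in Math. 569, Springer, 1977.

\bibitem{WeilII} P. Deligne, \emph{La conjecture de Weil. II},
Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{FFKW} A. Forey, J. Fres\'an, E. Kowalski and Y. Wigderson,
\emph{Spectrally indistinguishable pseudorandom graphs},
arXiv:2511.21351 (2025).

\bibitem{KatzDuke} N. M. Katz, \emph{On the monodromy groups attached
to certain families of exponential sums}, Duke Math. J. \textbf{54}
(1987), 41--56.

\bibitem{GKM} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and
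monodromy groups}, Ann. of Math. Studies 116, Princeton Univ. Press,
1988.

\bibitem{KatzFour} N. M. Katz, \emph{$L$-functions and monodromy: four
lectures on Weil II}, Adv. Math. \textbf{160} (2001), 81--132.

\bibitem{KatzNote} N. M. Katz, \emph{A note on Riemann hypothesis for
curves and hypersurfaces over finite fields}, Int. Math. Res. Not.
(2015), no.~9, 2328--2341.

\bibitem{KU} E. Kowalski and T. Untrau, \emph{Wasserstein metrics and
quantitative equidistribution of exponential sums over finite fields},
arXiv:2505.22059 (2025).

\bibitem{Livne} R. Livn\'e, \emph{The average distribution of cubic
exponential sums}, J. reine angew. Math. \textbf{375/376} (1987),
362--379.

\bibitem{Milne} J. S. Milne, \emph{\'Etale cohomology}, Princeton
Univ. Press, 1980.

\bibitem{Rahimi} A. M. Rahimi, \emph{Wasserstein rates of all orders
for the Sato--Tate law of Kloosterman sums}, arXiv:2610.16169 (2026).

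\bibitem{Rosen} M. Rosen, \emph{Number theory in function fields},
Graduate Texts in Math. 210, Springer, 2002.

\bibitem{Weil} A. Weil, \emph{On some exponential sums}, Proc. Nat.
Acad. Sci. USA \textbf{34} (1948), 204--207.

\bibitem{Zhang} D. Zhang, \emph{Notes on an elementary proof of Weil
II from Hexagon}, arXiv:2611.30749 (2026).

\end{thebibliography}

\end{document}
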